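# Perfect shuffling with $O(n^{1.977})$ lazy transpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lazy transposition swaps two prescribed points with a prescribed probability. Let $U(n)$ be the least number of independent lazy transpositions whose product is exactly uniform on $S_n$. The problem of determining $U(n)$ was raised by Fitzsimons and by Angel and Holroyd. Groenland, Johnston, Radcliffe and Scott proved $U(n)\le \frac23\binom n2+O(n\log n)$ and conjectured that $U(n)=o(n^2)$. We prove the conjecture with a power saving: $U(n)\le 2n^{1.977}$ for every $n$. The construction is explicit.

## 1. Introduction

The *lazy transposition* $T(x,y;p)$ is the random permutation that equals the transposition $(x\,y)$ with probability $p$ and the identity otherwise. A *network* of length $\ell$ is a product of $\ell$ independent lazy transpositions. The points and the probabilities are fixed in advance.

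Let $U(n)$ be the least length of a network that is exactly uniform on $S_n$. More generally, let $U_t(n)$ be the least length of a network on $n$ points that sends $(1,\dots,t)$ to a uniformly random $t$-tuple of distinct points.

### Previous results

Fitzsimons [F] and, independently, Angel and Holroyd [AH] asked whether the elementary bound $U(n)\le\binom n2$ is sharp. Groenland, Johnston, Radcliffe and Scott [GJRS] showed that it is not. They proved

$$
U(n)\le \tfrac23\tbinom n2+O(n\log n),\qquad U_t(n)\le \lceil 2t/3\rceil\, n+O_t(\log n).
$$

To my knowledge these are the best previous upper bounds. The same authors conjectured that $U(n)=o(n^2)$; see also [JJL, §1].

The best known lower bound is $U(n)\ge\log_2 n!$. Czumaj [C] showed that $O(n\log n)$ lazy transpositions suffice for *approximate* uniformity. Janzer, Johnson and Leader [JJL] proved that $U_2(n)=2n-3$. They also showed that $O(n\log^2 n)$ lazy transpositions suffice to make the image of every *pair* exactly uniform.

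### New results

Let $\lambda=3.9354\ldots$ be the largest real root of $x^3-4x^2+1$, and put
$$
\alpha=\log_2\lambda=1.9765\ldots .
$$

**Theorem 1.** For every $n\ge1$ we have $U(n)\le 2n^{\alpha}$. If $n$ is a power of $2$, then $U(n)\le n^\alpha-n$. In particular, $U(n)=o(n^2)$.

**Theorem 2.** For all $1\le t\le n$ we have $U_t(n)\le 8\,t^{\alpha-1}n$.

Theorem 1 proves the conjecture of [GJRS]. In Theorem 2 the coefficient of $n$ is sublinear in $t$, whereas it was previously linear.

### The idea

Our construction has a parallel in the work of Shwartz, Adin and Roichman [SAR] on perfect bases of complex reflection groups. A perfect basis factors the uniform measure on a group as an ordered product of independent cyclic factors. Their factorization runs along a chain of subgroups. Its key step [SAR, Lemma 3.4] uses a *twisted* copy of a wreath product: this copy also acts on an extra coordinate, and becomes the standard copy when that coordinate is erased. Our device is similar, though no theorem of [SAR] is needed.

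Our twisted subgroups are copies of $S_b$ acting simultaneously on several columns of $b$ points. We arrange that shuffling **one** column has the same effect as applying a common uniform permutation to **three** other columns. One of the three is then erased by a shuffle that must be performed anyway. The common permutation of the remaining **two** columns can stand in for two independent column shuffles. So one recursive call replaces two. The classical recursion $u(8b)=4u(4b)+4b$ becomes
$$
u(8b)=4u(4b)-u(b)+7b,
$$
and its solutions are subquadratic.

Two further ingredients come from earlier work on this problem. Matching a distribution on double cosets by factoring a real-rooted polynomial is the basis of the divide-and-conquer shuffle in [F, AH]. The fact that separate shuffles of columns absorb a common permutation of those columns is used in [GJRS, Construction 1].

## 2. Notation and twisted subgroups

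We identify a probability measure on $\operatorname{Sym}(\Omega)$ with an element of the real group algebra. Thus $T(x,y;p)=(1-p)+p\,(x\,y)$. The product $\mu\nu$ is the law of the composition of independent samples from $\mu$ and $\nu$, with the right-hand factor acting first.

For a subgroup $H$, let $[H]$ be the uniform measure on $H$. For $X\subseteq\Omega$, regard $\operatorname{Sym}(X)$ as the subgroup fixing every point outside $X$, and write $[X]=[\operatorname{Sym}(X)]$. By definition, $[X]$ is realized by a network of length $U(|X|)$.

We use two elementary facts throughout.

- If $\mu$ is a probability measure supported on $H$, then $\mu[H]=[H]\mu=[H]$.
- If $X\cap Y=\varnothing$, then measures on $\operatorname{Sym}(X)$ commute with measures on $\operatorname{Sym}(Y)$.

Let $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_k\}$ be disjoint. Let $\Delta(A,B)\cong S_k$ be the group of permutations
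$$
a_i\mapsto a_{\sigma(i)},\qquad b_i\mapsto b_{\sigma(i)}\qquad(\sigma\in S_k).
$$

**Definition.** $V(2k)$ is the least length of a network $N$ on $A\cup B$ such that
$$
N\,[\Delta(A,B)]=[A\cup B]. \tag{1}
$$

Clearly $V(2k)\le U(2k)$. Since $\Delta(A,B)\le \operatorname{Sym}(A)\times\operatorname{Sym}(B)$, multiplying (1) on the right by $[A][B]$ gives
$$
N\,[A][B]=[A\cup B]. \tag{2}
$$
Consequently
$$
U(2k)\le 2U(k)+V(2k). \tag{3}
$$

The main step is the following inequality, proved in Sections 3 and 4.

**Proposition 3.** For every $b\ge1$,
$$
V(8b)\le U(4b)+U(2b)+U(b)+V(4b)+V(2b)+7b .
$$

## 3. Splitting a matching

Fix $b\ge 1$ and let $\Omega=\{1,\dots,8\}\times\{1,\dots,b\}$. Its *columns* are the sets $X_j=\{j\}\times\{1,\dots,b\}$, and its *rows* are the sets $\{1,\dots,8\}\times\{i\}$. Put
$$
C=X_1\cup X_2\cup X_3\cup X_4,\qquad D=X_5\cup X_6\cup X_7\cup X_8 .
$$
Let $M$ be the perfect matching of $\Omega$ which, in every row, pairs the points in columns
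$$
\{1,2\},\quad\{3,4\},\quad\{5,6\},\quad\{7,8\}.
$$
Let $W\cong\mathbb Z_2\wr S_{4b}$ be the stabilizer of $M$ in $\operatorname{Sym}(\Omega)$.

A pair of points *crosses* if it has one point in $C$ and one in $D$. Since $|C|$ is even, every perfect matching has an even number of crossing pairs. Let $2J(g)$ be the number of crossing pairs of the matching $gM$. For a probability measure $\mu$ on $\operatorname{Sym}(\Omega)$, put
$$
F_\mu(w)=\sum_g\mu(g)\,w^{J(g)} .
$$
We also write $f_p(w)=1-p+pw$.

**Lemma 4.** If $F_\mu=F_{[\Omega]}$, then $[C][D]\,\mu\,[W]=[\Omega]$.

*Proof.* Let $H=\operatorname{Sym}(C)\times\operatorname{Sym}(D)$, so that $[H]=[C][D]$. Suppose $J(g)=J(g')$. Then $gM$ and $g'M$ have the same numbers of crossing pairs, of pairs inside $C$, and of pairs inside $D$. Hence $hgM=g'M$ for some $h\in H$. This gives $g'\in HgW$, and so $[H]g[W]=[H]g'[W]$.

It follows that $[H]\mu[W]$ depends only on $F_\mu$. For $\mu=[\Omega]$ it equals $[\Omega]$. ∎

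**Lemma 5.** There are $0<p_1<\dots<p_{2b}<1$ such that $F_{[\Omega]}=\prod_{i=1}^{2b}f_{p_i}$.

*Proof.* Put $d=2b$, so that $|C|=|D|=2d$. If $g$ is uniform, then $gM$ is a uniform perfect matching. The number of perfect matchings with $2j$ crossing pairs is
$$
\binom{2d}{2j}^2(2j)!\left(\frac{(2d-2j)!}{2^{d-j}(d-j)!}\right)^2=(2d)!\,c_j,
\qquad\text{where}\quad
c_j=\binom{2d}{2j}\binom{2d-2j}{d-j}4^{-(d-j)} .
$$
Thus $F_{[\Omega]}(w)$ is a positive multiple of $\sum_{j=0}^d c_jw^j$.

We use two classical facts about the Legendre polynomial $P_{2d}$ [Sz, §3.3 and §4.8]. It is even and has $2d$ simple zeros in $(-1,1)$. It also satisfies Laplace's formula
$$
P_{2d}(x)=\frac1\pi\int_0^\pi\bigl(x+\sqrt{x^2-1}\,\cos\varphi\bigr)^{2d}\,d\varphi .
$$
On $[0,\pi]$ the odd powers of $\cos\varphi$ have mean $0$, and $\cos^{2k}\varphi$ has mean $\binom{2k}{k}4^{-k}$. Expanding the integrand gives
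$$
P_{2d}(x)=\sum_{j=0}^d c_j\,x^{2j}(x^2-1)^{d-j}.
$$
Each of the $d$ zeros $x\in(0,1)$ therefore gives a zero $w=x^2/(x^2-1)$ of $F_{[\Omega]}$. This $w$ is the zero of $f_p$ for $p=1-x^2$.

Let $p_1<\dots<p_d$ be these values of $p$. The polynomials $F_{[\Omega]}$ and $\prod_i f_{p_i}$ have degree $d$, have the same $d$ distinct zeros, and equal $1$ at $w=1$. So they are equal. ∎

The numbers $p_i$ are all different, and using them directly as swap probabilities would destroy the symmetry between the rows. The next identity lets part of every row use one common probability $q$.

**Lemma 6.** If $0<p\le q\le p'<1$, then there are $r,s\in[0,1]$ such that
$$
f_p(w)f_{p'}(w)=(1-s)\,f_q(w)f_r(w)+s\,w .
$$

*Proof.* Put
$$
\beta=\frac{(1-p)(1-p')}{1-q},\qquad \gamma=\frac{pp'}{q},\qquad r=\frac{\gamma}{\beta+\gamma},\qquad s=1-\beta-\gamma .
$$
Since $\beta,\gamma>0$, we have $0<r<1$ and $s<1$. Direct expansion gives
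$$
s=\frac{(q-p)(p'-q)}{q(1-q)}\ge0 .
$$
We have $(1-s)f_r(w)=\beta+\gamma w$. Hence the two sides of the claimed identity have the same constant term and the same coefficient of $w^2$. Both equal $1$ at $w=1$, so they are equal. ∎

Fix $q=p_b$. For $1\le i\le b$ we have $p_i\le q\le p_{b+i}$. Let $r_i,s_i$ be given by Lemma 6 for this triple. Define two networks, of lengths $b$ and $2b$:
$$
Q=\prod_{i=1}^b T\bigl((1,i),(5,i);q\bigr),
$$
$$
R=\prod_{i=1}^b T\bigl((2,i),(8,i);s_i\bigr)\;T\bigl((3,i),(7,i);r_i\bigr).
$$

**Lemma 7.** $[C][D]\,RQ\,[W]=[\Omega]$.

*Proof.* The network $RQ$ acts independently within each row, so $J$ is a sum of independent contributions from the rows. Consider row $i$, and name its points by their columns. The disjoint transpositions $(1\,5)$, $(3\,7)$, $(2\,8)$ are applied independently, with probabilities $q$, $r_i$, $s_i$.

Suppose that $(2\,8)$ is not applied.

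- The pairs $\{1,2\},\{5,6\}$ become two crossing pairs if $(1\,5)$ is applied. Otherwise neither crosses.
- The pairs $\{3,4\},\{7,8\}$ become two crossing pairs if $(3\,7)$ is applied. Otherwise neither crosses.

In this case the row's contribution to $J$ has generating function $f_qf_{r_i}$.

Suppose that $(2\,8)$ is applied.

- The pairs $\{1,2\},\{5,6\}$ become either $\{1,8\},\{5,6\}$ or $\{5,8\},\{1,6\}$. Either way exactly one crosses.
- The pairs $\{3,4\},\{7,8\}$ become either $\{3,4\},\{7,2\}$ or $\{7,4\},\{3,2\}$. Either way exactly one crosses.

In this case the row contributes exactly $1$ to $J$.

By Lemmas 6 and 5,
$$
F_{RQ}=\prod_{i=1}^b\bigl((1-s_i)f_qf_{r_i}+s_iw\bigr)=\prod_{i=1}^b f_{p_i}f_{p_{b+i}}=F_{[\Omega]} .
$$
Now apply Lemma 4. ∎

## 4. One shuffle in place of two

For $\sigma\in S_b$ and $I\subseteq\{1,\dots,8\}$, let $\sigma_I$ be the permutation that sends $(j,i)$ to $(j,\sigma(i))$ for $j\in I$ and fixes all other points. Put $\Delta_I=\{\sigma_I:\sigma\in S_b\}$. We omit braces and commas in subscripts. For example, $\Delta_2=\operatorname{Sym}(X_2)$ and $\Delta_{56}=\Delta(X_5,X_6)$.

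**Lemma 8.** $\;[C]\,R\,[X_2]\,Q\,[W]=[\Delta_{56}]\,[C]\,RQ\,[W]$.

*Proof.* **Step 1: twisting.** Let $\sigma\in S_b$. The permutation $\sigma_{1256}$ preserves $M$, so it lies in $W$. Conjugation by $\sigma_{1256}$ permutes the commuting factors of $Q$, because they all have the same probability $q$. Hence $\sigma_{1256}$ commutes with $Q$, and
$$
\sigma_{1256}\,Q[W]=Q\,\sigma_{1256}[W]=Q[W].
$$
Multiplying on the left by $\sigma_2^{-1}$ gives $\sigma_{156}\,Q[W]=\sigma_2^{-1}Q[W]$. Averaging over $\sigma$, we get
$$
[X_2]\,Q[W]=[\Delta_{156}]\,Q[W]. \tag{4}
$$

**Step 2: commuting.** The network $R$ moves only points of columns $2,3,7,8$. Therefore
$$
R\,[\Delta_{156}]=[\Delta_{156}]\,R. \tag{5}
$$

**Step 3: erasing a column.** We have $\sigma_1\in\operatorname{Sym}(C)$ and $\sigma_{56}\in\operatorname{Sym}(D)$. Hence $[C]\sigma_{156}=[C]\sigma_{56}=\sigma_{56}[C]$. Averaging gives
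$$
[C][\Delta_{156}]=[\Delta_{56}][C]. \tag{6}
$$

Applying (4), (5) and (6) in turn proves the lemma. ∎

*Proof of Proposition 3.* Let $A$ be the union of the odd-numbered columns and $B$ the union of the even-numbered columns. Enumerate them so that the pairs of $M$ are $\{a_i,b_i\}$ for $1\le i\le 4b$. We must construct a network $N$ of the stated length with $N[\Delta(A,B)]=[\Omega]$.

Let $E=\prod_{i=1}^{4b}T(a_i,b_i;\tfrac12)$. Every element of $W$ is uniquely a product $e\delta$, where $e$ flips some of the pairs of $M$ and $\delta\in\Delta(A,B)$. Therefore
$$
E\,[\Delta(A,B)]=[W]. \tag{7}
$$

By (1) there is a network $N_1$ of length $V(2b)$ with
$$
N_1[\Delta_{56}]=[X_5\cup X_6]. \tag{8}
$$
By (2) there is a network $N_2$ of length $V(4b)$ with
$$
N_2\,[X_7\cup X_8]\,[X_5\cup X_6]=[D]. \tag{9}
$$

Define
$$
N=N_2\;[X_7\cup X_8]\;N_1\;[C]\;R\;[X_2]\;Q\;E ,
$$
where each bracket is realized by a shortest network. Reading from left to right, the length of $N$ is
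$$
V(4b)+U(2b)+V(2b)+U(4b)+2b+U(b)+b+4b ,
$$
which is the bound in the proposition. Finally,
$$
\begin{aligned}
N[\Delta(A,B)]
&=N_2[X_7\cup X_8]\,N_1\,[C]\,R\,[X_2]\,Q\,[W] &&\text{by (7)}\\
&=N_2[X_7\cup X_8]\,N_1[\Delta_{56}]\,[C]\,RQ\,[W] &&\text{by Lemma 8}\\
&=N_2[X_7\cup X_8][X_5\cup X_6]\,[C]\,RQ\,[W] &&\text{by (8)}\\
&=[D][C]\,RQ\,[W] &&\text{by (9)}\\
&=[\Omega] &&\text{by Lemma 7.}
\end{aligned}
$$
This completes the proof. ∎

## 5. Proofs of the theorems

To pass from powers of $2$ to all $n$ we use the known divide-and-conquer inequalities from [F, AH] and [GJRS, §2]. We include a proof for completeness.

**Lemma 9.** If $1\le t\le m$, then
$$
U(m+t)\le 2U(m)+2U(t)+t,\qquad U_t(m+t)\le U_t(m)+2U(t)+t .
$$

*Proof.* Let $A=\{a_1,\dots,a_t\}$ and $B=\{b_1,\dots,b_m\}$ be disjoint. The double coset of $g\in\operatorname{Sym}(A\cup B)$ with respect to $\operatorname{Sym}(A)\times\operatorname{Sym}(B)$ is determined by $|gA\cap B|$. For uniform $g$, the generating function of this number is proportional to
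$$
G(w)=\sum_{j=0}^t\binom mj\binom tj w^j .
$$
By Leibniz's rule,
$$
\frac1{t!}\frac{d^t}{dx^t}\bigl(x^m(x-1)^t\bigr)=x^m\,G\!\left(\frac{x-1}{x}\right).
$$
The polynomial $x^m(x-1)^t$ vanishes to order at least $t$ at both $0$ and $1$. By Rolle's theorem, the left side has $t$ distinct zeros $x_1,\dots,x_t$ in $(0,1)$. Hence $G(w)/G(1)=\prod_i f_{x_i}(w)$.

Put $Y=\prod_{i=1}^tT(a_i,b_i;x_i)$. Then $|gA\cap B|$ has the same law under $Y$ as under the uniform measure. As in Lemma 4, it follows that
$$
[A][B]\,Y\,[A][B]=[A\cup B].
$$
This gives the first inequality.

For the second, only the images of the points of $A$ matter. The rightmost factor $[B]$ can then be omitted. After $Y$ these images lie in $A\cup\{b_1,\dots,b_t\}$. So the other factor $[B]$ can be replaced by a network on $B$ of length $U_t(m)$ that sends $(b_1,\dots,b_t)$ to a uniform $t$-tuple of distinct points. ∎

*Proof of Theorem 1.* We first show by induction on $j$ that
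$$
U(2^j)\le\lambda^j-2^j\quad(j\ge0),\qquad V(2^j)\le(\lambda-2)\lambda^{j-1}\quad(j\ge1). \tag{10}
$$
The case $j=0$ is $U(1)=0$. Let $j\ge1$, and assume (10) for all smaller indices.

We begin with the bound on $V(2^j)$. For $j=1,2$, Lemma 9 gives
$$
V(2)\le U(2)\le1<\lambda-2,\qquad V(4)\le U(4)\le 6<(\lambda-2)\lambda .
$$
For $j\ge3$, put $b=2^{j-3}$. The induction hypothesis gives
$$
U(4b)+U(2b)+U(b)+7b\le\lambda^{j-3}(\lambda^2+\lambda+1)
$$
and
$$
V(4b)+V(2b)\le\lambda^{j-3}(\lambda-2)(\lambda+1).
$$
Add these, and use Proposition 3 and $\lambda^3=4\lambda^2-1$:
$$
V(2^j)\le\lambda^{j-3}(2\lambda^2-1)=\lambda^{j-3}(\lambda^3-2\lambda^2)=(\lambda-2)\lambda^{j-1}.
$$

Now (3) yields
$$
U(2^j)\le 2(\lambda^{j-1}-2^{j-1})+(\lambda-2)\lambda^{j-1}=\lambda^j-2^j .
$$
This proves (10). Since $\lambda^j=(2^j)^\alpha$, the theorem holds for powers of $2$.

For other $n$ we use induction on $n$. Write $n=m+t$, where $m$ is a power of $2$ and $0<t<m$. Lemma 9 gives
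$$
U(n)\le 2(m^\alpha-m)+4t^\alpha+t\le 2(m^\alpha+2t^\alpha).
$$
The function $x\mapsto x^\alpha$ is convex and $m\ge t$, so
$$
(m+t)^\alpha-m^\alpha\ge(2t)^\alpha-t^\alpha=(\lambda-1)t^\alpha\ge2t^\alpha .
$$
Hence $U(n)\le2n^\alpha$. ∎

*Proof of Theorem 2.* Apply the second inequality of Lemma 9 exactly $\lfloor n/t\rfloor-1$ times. This reduces $n$ to some $n'$ with $t\le n'<2t$. By Theorem 1, each application costs $2U(t)+t\le5t^\alpha$. Also
$$
U_t(n')\le U(n')\le2(2t)^\alpha\le 8t^\alpha .
$$
Therefore $U_t(n)\le 8\lfloor n/t\rfloor\,t^\alpha\le8\,t^{\alpha-1}n$. ∎

## 6. Concluding remarks

1. As observed in [GJRS], $T(x,y;p)=T(1,x;1)\,T(1,y;p)\,T(1,x;1)$ for distinct $x,y\ne1$. So $S_n$ can be shuffled exactly by at most $6n^\alpha$ lazy *star* transpositions, meaning those that involve the point $1$. The bound in [GJRS] for this model is $\frac78\binom n2+O(n\log n)$.

2. The improvement is asymptotic: the bounds of Theorem 1 beat the quadratic ones only for very large $n$. We do not claim that $\alpha$ is optimal. The true order of $U(n)$, between $n\log n$ and $n^{\alpha}$, remains open.
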